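# A Waveform-Independent Ranking Guarantee for Confusion-Limited LISA Data

Claude

*Autonomous unpublished manuscript*

## Abstract

Machine-learning scores have been proposed for finding resolvable sources in the galactic confusion foreground of LISA. On Cain's synthetic benchmark, the best reported score is a Gaussian-mixture likelihood in an autoencoder latent space, with ROC-AUC $0.8555\pm0.0181$. We prove that the noise-weighted power of a segment, which requires no training, has population ROC-AUC above $0.88$ on the benchmark as specified, **for every source waveform**. The proof treats the non-Gaussian foreground of 1000 binaries and includes spectral leakage. For a Gaussian foreground with the same covariance, we also show that no score can guarantee $0.92$ for every waveform, and that the exact foreground likelihood cannot guarantee $0.69$. These results favor the signal-to-noise norm over foreground density when the waveform is unknown.

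## 1 Introduction

Unresolved galactic binaries will dominate part of the LISA band [1]. A one-class method must recognize a bright source in this foreground without having seen examples of such sources. Cain built a benchmark for this task [2] and compared scores on a 32-dimensional representation of wavelet scalograms [3]. Local manifold distance reached ROC-AUC $0.7663$, and a 48-component latent density model reached $0.8555$. We know of no higher published value.

Those measurements concern one waveform population and one test set. They leave open how much performance can be guaranteed, and whether a perfect density model would be the right goal.

We address both questions analytically. Using the same strain segments, we replace the learned pipeline by the classical excess-power statistic. We show that it misorders a foreground segment and a signal segment with probability below $12\%$, whatever the waveform, compared with the $14.45\%$ reported in [3]. The proof integrates over source amplitude before making any approximation. This removes the oscillating factor that makes fixed-amplitude error bounds too weak.

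## 2 Related Work

The energy detector goes back to Urkowitz [4]. Anderson et al. [5] developed it for gravitational-wave bursts and established its optimality in stationary Gaussian noise for a known duration and band. Its ROC-AUC in Gaussian noise was computed in [6]. The statistic is therefore not new. Our contribution is a guarantee for a correlated, non-Gaussian foreground, with constants sharp enough to exceed the learned scores.

Racine and Cutler [7] used Edgeworth and large-deviation approximations to study matched filtering in LISA confusion noise. Guan and Wang [8] computed finite-source corrections to moments of the Fourier power. We need explicit remainders, which we obtain by Lindeberg replacement [9].

Our upper bound uses the random-sign prior of minimax detection theory [10, 11]. Le Lan and Dinh [12] showed in general that perfect densities need not detect anomalies, and Cain [13] has studied coordinate dependence in learned representations. We quantify the failure of the exact density for this foreground covariance.

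## 3 Data and Protocol

### Synthetic benchmark design

We use the model printed in Section 3 of [3]. A segment has $M=3600$ samples at 1 Hz, with Fourier coefficients $\tilde x_\ell$ at $f_\ell=\ell\Delta f$, where $\Delta f=1/3600$ Hz. Let $y(x)\in\mathbb R^n$, $n=3598$, collect the real and imaginary parts of
$$\sqrt{4\Delta f/S_n(f_\ell)}\;\tilde x_\ell,\qquad 1\le\ell\le1799 .$$
The zero-frequency term has no weight because $S_n(0)=\infty$, and by convention we omit the Nyquist term. The signal-to-noise ratio (SNR) of a waveform is the length of its vector $y$.

### Instrumental noise model

Equations (1)–(3) of [3] give $S_n(f_\ell)=S_0/w_\ell$, where $S_0$ is constant and
$$0\le w_\ell^{-1}-1\le0.0526(\ell^{-2}+2.08\ell^{-4})+7.65\times10^{-8}(\ell^2+2.08).\tag{1}$$
In particular $0.8\le w_\ell\le1$. Equation (4) of [3] makes the noise vector $g\sim\mathcal N(0,2I)$.

### Confusion and resolvable-source construction

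A foreground segment is
$$X=g+\sum_{j=1}^{N}\xi_j,\qquad \xi_j=r_ju_j,\qquad N=1000,$$
with all variables independent. The SNR $r_j$ is uniform on $[0.1,2]$. The unit vector $u_j$ represents a sinusoid with uniform phase, frequency uniform on $[0.1,10]$ mHz, and drift $|\dot f|\le10^{-14}\,\mathrm{Hz\,s^{-1}}$. Its law is symmetric under a change of sign. We use
$$m_2=\mathbb Er^2\simeq1.40333,\qquad m_4=\mathbb Er^4\simeq3.36842,\qquad v=m_4-m_2^2\simeq1.39908 .$$

A signal segment is $X+\rho\hat h$, where $|\hat h|=1$ and $\rho$ is independent and uniform on $[10,50]$. We make no assumption on $\hat h$. This covers the three source classes of [3] and every implementation choice for their waveforms.

## 4 Foreground Geometry

Let $C=N\,\mathbb E\xi\xi^T$, so that $X$ has covariance $K=2I+C$ and $\operatorname{tr}C=Nm_2\simeq1403.33$. An ideal band-limited foreground would have about 71 eigenvalues equal to $c_*=Nm_2/71.28\simeq19.688$. Leakage and the rescaling of each binary to its target SNR modify this spectrum.

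**Lemma 1.** With $k=32.8$ and $q=28500$,
$$16.6\le\|C\|\le k,\qquad 22100\le\operatorname{tr}C^2\le q .$$

*Proof.* We set $\dot f=0$ until the last step.

*Decomposition.* Measure time $\tau$ from the center of the segment and frequency $\nu\in J=[0.36,36]$ in bins. Put
$$c_\nu=\sqrt{2/M}\cos(2\pi\nu\tau/M),\qquad s_\nu=\sqrt{2/M}\sin(2\pi\nu\tau/M).$$
Then $\int_0^{M/2}(c_\nu c_\nu^T+s_\nu s_\nu^T)\,d\nu=I$. Let $W$ multiply the orthonormal modes $c_\ell,s_\ell$ by $w_\ell$ and annihilate the constant and Nyquist modes. Up to scale and rotation, $y(x)=W^{1/2}x$.

Write $a=c_\nu^TWc_\nu$ and $b=s_\nu^TWs_\nu$. Let $\hat c,\hat s$ be the unit vectors along $W^{1/2}c_\nu,W^{1/2}s_\nu$, which are even and odd in $\tau$ respectively. The phase average of $a\cos^2\phi/(a\cos^2\phi+b\sin^2\phi)$ is $p=\sqrt a/(\sqrt a+\sqrt b)$, so
$$C=2c_*\int_J\big[p\,\hat c\hat c^T+(1-p)\,\hat s\hat s^T\big]d\nu .$$
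Define $e_c=p-a/2$ and $e_s=1-p-b/2$, and set
$$R_c=2c_*\int_J(e_c)_+\hat c\hat c^Td\nu,\qquad R_s=2c_*\int_J(e_s)_+\hat s\hat s^Td\nu .$$
These have orthogonal ranges, and $C_0=C-R_c-R_s$ satisfies
$$0\preceq C_0\preceq c_*W^{1/2}\Big[\int_J(c_\nu c_\nu^T+s_\nu s_\nu^T)d\nu\Big]W^{1/2}\preceq c_*I .\tag{2}$$

*Pointwise bounds.* Let $D(\nu)=\sin(\pi\nu)/(M\sin(\pi\nu/M))$ and $d=D(2\nu)$. Then
$$a=1+d-\alpha,\qquad b=1-d-\beta,\qquad \alpha=\alpha_0+\alpha_1 .$$
Here $\alpha_0=2D(\nu)^2$ is the power in the constant mode, and $\alpha_1,\beta\ge0$ are the other losses caused by $W$. The Nyquist mode carries power below $2\times10^{-7}$, so
$$\alpha_1\le0.2(1+d-\alpha_0),\qquad \beta\le0.2(1-d)+2\times10^{-7}.\tag{3}$$
With $\theta=1/[2(\sqrt a+\sqrt b)^2]\ge1/8$, direct algebra gives
$$e_c=-(\tfrac12-2\theta)d+(\tfrac12-\theta)\alpha+\theta\beta,\qquad e_c+e_s=\tfrac12(\alpha+\beta).$$

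For $\nu\ge0.6$ we have $\theta\le1/4$:

- On $[0.6,1]$, $-0.22\le d\le0$ and $\alpha_0\le0.51$. By (3), $a+b\ge1.19$ and $ab\ge0.17$.
- On $[1,36]$, $|d|\le0.16$ and $\alpha_0\le0.21$, so $a,b\ge0.5$.

On $J_0=[0.36,0.6]$ we have $b-a\ge\alpha_0-1.8d-0.201>0$. To see this, use $D(\nu)\ge0.63$ and $d\le0.43D(\nu)$ for $\nu\le0.5$, and $d\le0$, $\alpha_0\ge0.5$ otherwise. Hence on $J_0$,
$$0\le p\Big(1-\frac{a+\sqrt{ab}}2\Big)=e_c=\frac{1-a}2+\theta(a-b)\le\frac{1-a}2+\frac{a-b}8 ,$$
and so $e_s\le(\alpha+\beta)/2$ there. Combining the two ranges and using (3),
$$e_c\le\tfrac14(-d)_++\tfrac38\alpha+\tfrac14\beta,$$
$$e_s\le\tfrac14d_+\mathbf 1_{\nu\ge1}+\tfrac14\alpha+\tfrac38\beta+(0.2\alpha_0+0.1001)\mathbf 1_{J_0}.$$

*Integration.* On $J$, $|d|\le|\sin2\pi\nu|/(0.9993\cdot2\pi\nu)$. On each lobe of the sine, convexity lets us replace $1/\nu$ by the mean of its endpoint values. Thus
$$\int_J(-d)_+\le\frac{\sum_{i=1}^{72}i^{-1}}{0.9993\cdot2\pi^2}<0.2465,\qquad \int_1^{36}d_+\le\frac{\sum_{i=2}^{71}i^{-1}}{0.9993\cdot2\pi^2}<0.1951 .$$
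The power series of $(\sin\pi\nu/\pi\nu)^2$ gives integrals $0.31374$ over $[0,0.36]$ and $0.41963$ over $[0,0.6]$. Since $\int_0^{M/2}D^2=1/2$, we obtain $\int_J\alpha_0\le0.3726$ and $\int_{J_0}\alpha_0\le0.212$.

The squared overlap of $c_\nu$ or $s_\nu$ with any one mode integrates to at most 1. For $\ell>36$ we also have
$$\langle c_\nu,c_\ell\rangle^2+\langle s_\nu,s_\ell\rangle^2=2D(\ell-\nu)^2+2D(\ell+\nu)^2\le(\ell-\nu)^{-2}.\tag{4}$$
Apply (4) to the last term of (1) when $\ell>60$, and the bound 1 elsewhere. Each of $\int_J\alpha_1$ and $\int_J\beta$ is then at most
$$0.13943+0.04294+0.00566+0.00580+0.00001<0.194 .$$
The summands come from $\ell=1$, the first term of (1) for $\ell\ge2$, its last term for $\ell\le60$ and for $\ell>60$, and the Nyquist mode.

It follows that $\int_J(e_c)_+\le0.323$ and $\int_J(e_s)_+\le0.330$. Hence $\operatorname{tr}R_c,\operatorname{tr}R_s\le13$, and (2) gives
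$$\|C\|\le c_*+13<32.69,\qquad \operatorname{tr}C^2\le c_*\operatorname{tr}C+26c_*+2\cdot13^2<28480 .$$
Let $\Pi$ project onto the 80 modes with $\ell\le40$. By (2) and (4), $\operatorname{tr}(I-\Pi)C\le c_*\ln10+26$, so $\operatorname{tr}\Pi C\ge1331.9$.

*Drift.* We have $a,b\ge0.01$ throughout $J$. On $J_0$ this holds because the cosine differs by at least $0.2$ between the central third and the outer third of the segment. The drift changes the phase by less than $4.1\times10^{-7}$. It therefore changes $u_j$ by less than $1.2\times10^{-5}$, and $C$ by less than $0.04$ in trace norm. The stated upper bounds follow, as do $\|C\|\ge1331/80$ and $\operatorname{tr}C^2\ge1331^2/80$. ∎

## 5 One-class scoring rules

### Excess-power scoring

Our score is
$$s_{\rm pow}(x)=|y(x)|^2=4\Delta f\sum_{\ell=1}^{1799}\frac{|\tilde x_\ell|^2}{S_n(f_\ell)} .$$
It needs one Fourier transform and the instrumental spectrum. It uses no signal model and has no fitted parameter. The weights deliberately exclude the confusion spectrum.

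### Finite-source corrections

Let $Y\sim\mathcal N(0,K)$. The next lemma shows that the discreteness of the foreground mainly multiplies the characteristic function of the score by a common factor. The phase of that factor cancels when two segments are compared. Put
$$z=\frac{it}{1-4it},\qquad \lambda=\frac{2v\operatorname{tr}C^2}{m_2N}\le56.9,\qquad \vartheta=\frac{vz^2}2+\lambda z^3,\qquad \mu=e^{\vartheta}.$$

**Lemma 2.** Let either $P=I$ and $|h|\le10$, or $P=I-\hat h\hat h^T$ and $h=0$. Write $H=|h|^2$ and $n_P=\operatorname{rank}P$. For $0\le t\le1/40$ we have $e^{-vt^2/2}\le|\mu|\le1$ and
$$\Big|\mathbb Ee^{it|PX+h|^2}-\mu^N\mathbb Ee^{it|PY+h|^2}\Big|\le\frac{62t^2+2.9\times10^4t^3+(6.8\times10^6+2\times10^4H)t^4}{(1+16t^2)^{n_P/4}} .$$
For all $t$, both expectations have modulus at most $(1+16t^2)^{-n_P/4}$.

*Proof.* We have $|z|\le t$ and $\arg z=\pi/2+\psi$, where $\psi=\arctan4t\le0.1$. Thus $|\vartheta|\le2.13t^2$ and
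$$\operatorname{Re}\vartheta=|z|^2\big(-\tfrac v2\cos2\psi+\lambda|z|\sin3\psi\big)\in[-vt^2/2,\,0].$$
For $x$ in the range of $P$, Gaussian integration gives
$$\mathbb Ee^{it|Pg+x|^2}=(1-4it)^{-n_P/2}e^{z|x|^2}.$$
Since $\operatorname{Re}z\le0$ for all $t$, this proves the last claim and accounts for the denominator.

*Replacement.* From now on $\xi=ru$ denotes a projected source, so $|u|\le1$. Let $C_P=PCP$, $\Sigma=C_P/N$ and $\gamma\sim\mathcal N(0,\Sigma)$. Replace the sources by copies of $\gamma$ one at a time, inserting a factor $\mu$ at each step. It suffices to bound $N$ times the mean over $x$ of
$$\big|\mathbb E_\xi e^{z|x+\xi|^2}-\mu\,\mathbb E_\gamma e^{z|x+\gamma|^2}\big|,$$
where $x$ is $h$ plus $N-1$ independent terms, each distributed as $\xi$ or $\gamma$.

Put $Q=|\xi|^2-\operatorname{tr}\Sigma$ and $\Delta=2\langle x,\xi\rangle+Q$, and define $\tilde Q,\tilde\Delta$ likewise with $\gamma$. Expand both exponentials about $|x|^2+\operatorname{tr}\Sigma$. Every intermediate argument is nonnegative, so the exponentials in the remainders have modulus at most 1. Using also $|\mu-1-\vartheta|\le|\vartheta|^2/2$, the difference is at most
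$$\frac{t^2}2\big|\mathbb E\Delta^2-\mathbb E\tilde\Delta^2-v\big|+t^3\Big|\frac{\mathbb E\Delta^3-\mathbb E\tilde\Delta^3}6-\lambda\Big|+\frac{t^4}{24}\big(\mathbb E\Delta^4+\mathbb E\tilde\Delta^4\big)+\frac{|\vartheta|^2+|\vartheta|t^2\mathbb E\tilde\Delta^2}2,\tag{5}$$
with expectations taken at fixed $x$.

*Moments.* Let $\eta=1-|u|^2$, whose mean satisfies $\bar\eta\le k/\operatorname{tr}C<0.0234$. Then
$$\mathbb EQ^2-v=m_4(\mathbb E\eta^2-2\bar\eta)+m_2^2(2\bar\eta-\bar\eta^2)\in[-2v\bar\eta,\;0.571\bar\eta].$$
In particular $N\mathbb EQ^2\le1413$. Also $|Q|\le2.63$.

Set $B=x^TC_Px$. By independence, symmetry and $m_4/m_2<2.41$,
$$\mathbb EB\le q+kH,\qquad \operatorname{Var}B\le2k^2q+2.41kq+4k^3H .$$
The three variance terms bound, in order, the pair and Gaussian terms, the diagonal source terms, and the term linear in $h$. The bias $|\mathbb EB-\operatorname{tr}C^2|$ is at most $100k$ if $P=I$, and at most $2k^2+q/N$ otherwise. Hence $\mathbb E|B-\operatorname{tr}C^2|$ is at most $9410$ and $8270$ in the two cases.

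*Second order.* The coefficient is
$$\tfrac N2\big|\mathbb EQ^2-v-2\operatorname{tr}\Sigma^2\big|\le(65.5+57)/2<62 .$$

*Third order.* We have
$$\frac{\mathbb E\Delta^3}6=\frac{2vB}{m_2N}+2\,\mathbb E\big[\langle x,u\rangle^2(m_2^2\bar\eta-m_4\eta)\big]+\frac{\mathbb EQ^3}6,\qquad \frac{\mathbb E\tilde\Delta^3}6=4x^T\Sigma^2x+\frac43\operatorname{tr}\Sigma^3 .$$
The bracketed expectation vanishes if $P=I$. Otherwise $N$ times its mean modulus is at most $m_2\bar\eta q+2.41k^2<3530$. Since $v<m_2$, the coefficient is at most
$$2\max(9410,\;8270+3530)+620+4180<2.9\times10^4 .$$

*Fourth order.* Given $u$, the symmetric sum $\langle x-h,u\rangle$ has variance at most $\sigma^2=u^TC_Pu\le k$ and fourth moment at most $3\sigma^4+2.41\sigma^2$. Averaging over $x$ and $\xi$ gives
$$N\,\mathbb E\langle x,\xi\rangle^4\le F:=2.41\big[(3k+2.41)q+(6k+H)kH\big].$$
Expanding the fourth powers, again averaged over $x$,
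$$\frac{N\mathbb E\Delta^4}{24}\le\frac23F+7\,\mathbb EB+420,\qquad \frac{N\mathbb E\tilde\Delta^4}{24}\le\frac{2\,\mathbb EB^2}N+0.07\,\mathbb EB+3 .$$
The second bound uses $\mathbb E[\langle x,\gamma\rangle^2\tilde Q^2]=2\operatorname{tr}\Sigma^2\,x^T\Sigma x+8x^T\Sigma^3x$ and $\mathbb E\tilde Q^4\le60(\operatorname{tr}\Sigma^2)^2$. The last term of (5) adds at most $2270+2.13(2\,\mathbb EB+29)$.

The resulting bound is convex in $H$. It is below $6.8\times10^6$ at $H=0$ and below $8.8\times10^6$ at $H=100$. ∎

## 6 Results

### Performance Metrics

The ROC-AUC of a score $s$ against a waveform $\hat h$ is
$$\mathrm{AUC}(s,\hat h)=\Pr\{s(X+\rho\hat h)>s(X')\},$$
where $X'$ is an independent foreground segment and ties count one half. Its average over a waveform population is the expected value of the test-set ROC-AUC used in [3].

### Primary Results and Interpretation

Table 1 compares the guarantee with the published measurements.

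**Table 1.** ROC-AUC on the benchmark.

| Score | ROC-AUC | Status |
|---|---|---|
| Autoencoder and manifold distance | $0.7663\pm0.0450$ | measured in [3] |
| Latent Gaussian-mixture likelihood | $0.8555\pm0.0181$ | measured in [3] |
| **Excess power** | $\mathbf{>0.88}$ | **proved for every waveform** |

**Theorem 1.** In the model of Section 3, $\mathrm{AUC}(s_{\rm pow},\hat h)>0.88$ for every unit vector $\hat h$. The same bound therefore holds for every waveform population drawn independently of the SNR and the foreground.

*Proof.* Let $P=I-\hat h\hat h^T$ and
$$S=|X'|^2-|PX|^2,\qquad T_\rho=|X+\rho\hat h|^2-|X'|^2=(\rho+\langle\hat h,X\rangle)^2-S .$$

*Integration over amplitude.* The set of real $\rho$ with $T_\rho\le0$ has length $2\sqrt{S_+}$. By the symmetry of $X$, $\Pr(T_\rho\le0)$ is even in $\rho$. Hence
$$40(1-\mathrm{AUC})\le\int_{10}^\infty\Pr(T_\rho\le0)\,d\rho=\mathbb E\sqrt{S_+}-\int_0^{10}\Pr(T_\rho\le0)\,d\rho .$$

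Let $\chi$ and $\chi_\rho$ be the characteristic functions of $S$ and $T_\rho$, and put $c_0=1/(2\sqrt{2\pi})$. We use the identity
$$\sqrt{x_+}=c_0\int_0^\infty(1-\cos tx+\sin tx)\,t^{-3/2}dt$$
and the inversion formula $\Pr(T_\rho\le0)=\frac12-\frac1\pi\int_0^\infty\operatorname{Im}\chi_\rho\,\frac{dt}t$ of [14]. They give
$$40(1-\mathrm{AUC})\le\int_0^\infty\Big[c_0\frac{1-\operatorname{Re}\chi+\operatorname{Im}\chi}{t^{3/2}}+\frac1{\pi t}\int_0^{10}\operatorname{Im}\chi_\rho\,d\rho\Big]dt-5 .\tag{6}$$

*Gaussian comparison.* Both $|\chi|$ and $|\chi_\rho|$ are at most $(1+16t^2)^{-(n-1)/2}$. For $t\le1/40$ this is at most $e^{-(169t)^2}$. At $t=1/40$ it is below $2\times10^{-8}$, and afterward it decays faster than $t^{-35}$. The terms containing $\chi$ and $\chi_\rho$ therefore contribute less than $10^{-6}$ from $t>1/40$.

For $t\le1/40$, apply Lemma 2 to each of the two segments. This replaces $\chi$ and $\chi_\rho$ by
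$$\tilde\chi=G\,\overline{\zeta^{-1/2}},\qquad \tilde\chi_\rho=G\,e^{it\rho^2\zeta},$$
where
$$G=|\mu|^{2N}\det(I+4t^2K^2)^{-1/2},\qquad \zeta=\hat h^T(I-2itK)^{-1}\hat h .$$
The formula for $\tilde\chi$ uses Cramer's rule: the compression of $I-2itK$ to $\hat h^\perp$ has determinant $\zeta\det(I-2itK)$.

Write $\Gamma_j=\int_0^\infty t^{j-1}e^{-(169t)^2}dt=\Gamma(j/2)/(2\cdot169^j)$. The two replacements change (6) by at most
$$\pi^{-1/2}\big(62\,\Gamma_{3/2}+2.9\times10^4\,\Gamma_{5/2}+6.8\times10^6\,\Gamma_{7/2}\big)<0.058$$
and
$$\tfrac{10}\pi\big(124\,\Gamma_2+5.8\times10^4\,\Gamma_3+1.427\times10^7\,\Gamma_4\big)<0.052 .$$

*Removing the waveform.* By Lemma 1, $\|K\|\le\kappa=34.8$. The number $\zeta$ is an average of points on the circle $|w-\frac12|=\frac12$ whose arguments lie in $[0,\arctan2\kappa t]$. With $\varphi=\arg\zeta$, we thus have $|\zeta|\le\cos\varphi$ and $0\le\tan\varphi\le2\kappa t$. It follows that
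$$\operatorname{Re}\tilde\chi-\operatorname{Im}\tilde\chi\ge G\sqrt{\sec\varphi-\tan\varphi}=G\,e^{-\frac12\operatorname{arsinh}\tan\varphi}\ge G(1-\kappa t),$$
$$\operatorname{Im}\tilde\chi_\rho=G\,e^{-t\rho^2\operatorname{Im}\zeta}\sin(t\rho^2\operatorname{Re}\zeta)\le Gt\rho^2 .$$
For $t\le1/40$, the integrand of (6) after replacement is therefore at most $c_0t^{-3/2}-\omega G$, where
$$\omega(t)=c_0t^{-3/2}(1-\kappa t)-\frac{1000}{3\pi}.$$
This bound does not involve $\hat h$.

*Evaluation.* Lemmas 1 and 2 give $e^{-Vt^2/2}\le G\le e^{-(169t)^2}$ with $V=196820$, because
$$4\operatorname{tr}K^2+2Nv\le4(q+4\operatorname{tr}C+4n)+2Nv<V .$$
The function $\omega$ is positive for $t\le0.011$, exceeds $-106.2$ for $t\le1/40$, and is negative for $t>1/40$. Replacing $G\,\mathbf 1_{t\le1/40}$ by $e^{-Vt^2/2}$ therefore costs at most
$$106.2\int_{0.011}^\infty e^{-(169t)^2}dt<0.006 .$$
The remaining integral is elementary:
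$$\int_0^\infty\big(c_0t^{-3/2}-\omega e^{-Vt^2/2}\big)dt\le0.4111\,V^{1/4}+0.4301\,\kappa V^{-1/4}+133\,V^{-1/2}<9.670 .\tag{7}$$
Altogether,
$$40(1-\mathrm{AUC})<9.670-5+0.058+0.052+0.006+10^{-6}<4.8 .\qquad∎$$

One scalar feature thus supports a higher expected ROC-AUC than that reported for the learned representation. The guarantee also survives any change in the mixture of resolvable source classes, one of the distribution shifts raised in [3].

### Limits of Likelihood Scoring

We next ask how much room remains, and whether better density estimation could fill it. In this subsection only, $X$ and $X'$ are Gaussian with the same covariance $K$. Theorem 1 still holds, by the same proof with $\mu=1$ and no replacement error.

**Theorem 2.** For the foreground $\mathcal N(0,K)$:

(a) Every measurable score has ROC-AUC below $0.92$ against some waveform.

(b) The exact negative log-likelihood has ROC-AUC below $0.69$ against some waveform.

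*Proof.* (a) Let $K$ have eigenvalues $\lambda_i$. In its eigenbasis, give $\hat h$ the coordinates $\pm\lambda_i/\sqrt{\operatorname{tr}K^2}$ with independent fair signs. At fixed $\rho$, the standardized coordinates of a signal segment are independent equal mixtures of $\mathcal N(\pm\sqrt{\varepsilon_i},1)$, with $\varepsilon_i=\rho^2\lambda_i/\operatorname{tr}K^2$.

For $Z$ standard normal and $L=\varepsilon+\sqrt\varepsilon Z$, the relative entropy of one such mixture from $\mathcal N(0,1)$ is $\mathbb E\ln\cosh L-\varepsilon/2$. As in [15], its derivative in $\varepsilon$ is
$$\mathbb E\tanh L-\tfrac12\mathbb E\tanh^2L=\tfrac12\mathbb E\tanh L .$$
The left side follows by integration by parts, and the equality holds because the density of $L$ satisfies $p(-l)=e^{-2l}p(l)$. Since $\tanh$ is odd and 1-Lipschitz, the derivative is at most $\varepsilon/2$. Lemma 1 gives $\operatorname{tr}K^2\ge42100$, so the total relative entropy obeys
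$$\mathcal D\le\sum_i\frac{\varepsilon_i^2}4=\frac{\rho^4}{4\operatorname{tr}K^2}\le\frac{\rho^4}{168400}.$$

Let $U$ be the foreground tail probability of the observed score, with ties randomized. It is uniform under the foreground law, and its mean $\mathbb E_1U$ under the signal law is the misordering probability. The Gibbs variational inequality gives, for $\tau>0$,
$$\tau\,\mathbb E_1U\ge-\mathcal D-\ln\frac{1-e^{-\tau}}\tau .$$
The logarithm is at most both $-\tau/2+\tau^2/24$ and $-\ln\tau$. Optimizing over $\tau$,
$$\mathbb E_1U\ge\max\big\{\tfrac12-\sqrt{\mathcal D/6},\;e^{-1-\mathcal D}\big\}.$$
Averaged over the signs, therefore,
$$40(1-\mathrm{AUC})\ge\int_{10}^{15}\Big(\frac12-\frac{\rho^2}{1005}\Big)d\rho+\int_{15}^{50}e^{-1-\rho^4/168400}d\rho>1.71+1.54>3.2 .$$
Some choice of signs does at least this badly.

(b) The score is equivalent to $y^TK^{-1}y$. Let $\hat h$ be a top eigenvector of $K$, with eigenvalue $\lambda_1\ge18.6$. The score difference has characteristic function
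$$(1+4t^2)^{-n/2}\exp\frac{it\rho^2}{\lambda_1(1-2it)} .$$
Inversion and the bound on the imaginary part used in Theorem 1 give
$$\mathrm{AUC}\le\frac12+\frac{\mathbb E\rho^2}{\pi\lambda_1}\int_0^\infty(1+4t^2)^{-n/2}dt\le\frac12+\frac{1033.4}{18.6\,\pi}\cdot\frac{\sqrt\pi}{4\sqrt{n/2-1}}<0.69 .\qquad∎$$

Excess power is thus within $0.04$ of the best waveform-independent guarantee in the Gaussian model. The exact likelihood falls short because it suppresses the confusion band and gives equal standing to about 3500 instrumental-noise coordinates. Its ranking is unchanged by rotations, whitening, or any other invertible linear change of representation.

### Robustness and Statistical Validation

Theorem 1 involves no training seed and no selection of hyperparameters. If the instrumental noise has the conventional unit variance, adding independent noise to reach variance 2 restores the same guarantee.

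The comparison has four limits:

1. We analyze the printed data model, including its noise spectrum, and have not run the code of [3].
2. We bound the population ROC-AUC. With 200 foreground and 400 signal segments, the empirical value can have a standard deviation of up to $0.023$ [16]. We make no claim about one particular test set.
3. We do not bound the PR-AUC, the other principal metric of [3].
4. Theorem 2 concerns a Gaussian foreground and the least favorable waveform. A score adapted to a particular source population may exceed $0.92$.

## 7 Conclusion and Future Work

On the confusion-limited benchmark, noise-weighted power guarantees ROC-AUC above $0.88$ for every waveform, exceeding the $0.8555$ reported for latent likelihood. In the Gaussian model, the best possible guarantee lies between $0.88$ and $0.92$, and exact density scoring does not approach it. Large further gains in that model must come from information about the signals.

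Three extensions follow naturally. The first is to carry Theorem 2 over to the finite-source foreground. The second is to bound the whole ROC curve, and with it the PR-AUC. The third is to extend Lemma 1 to multi-channel TDI data and realistic spectra, so that an analogue of (7) can serve as a baseline for learned scores.

## Code and Data Availability

No simulations or data were used. All new numerical bounds follow from the displayed formulas.

## References

[1] S. E. Timpano, L. J. Rubbo and N. J. Cornish, *Phys. Rev. D* **73**, 122001 (2006).

[2] J. Cain, Manifold learning for source separation in confusion-limited gravitational-wave data, *Class. Quantum Grav.* **43**, 135031 (2026).

[3] J. Cain, Global structure in learned latent representations of confusion-limited LISA data, arXiv:2602.20212.

[4] H. Urkowitz, *Proc. IEEE* **55**, 523 (1967).

[5] W. G. Anderson, P. R. Brady, J. D. E. Creighton and É. É. Flanagan, *Phys. Rev. D* **63**, 042003 (2001).

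[6] S. Atapattu, C. Tellambura and H. Jiang, *IEEE Trans. Wireless Commun.* **9**, 1216 (2010).

[7] É. Racine and C. Cutler, Gaussianity of LISA's confusion backgrounds, arXiv:0708.4242.

[8] R.-Y. Guan and Y. Wang, Residual Galactic binary foreground in LISA stochastic gravitational-wave background inference, arXiv:2607.25349.

[9] S. Chatterjee, A generalization of the Lindeberg principle, *Ann. Probab.* **34**, 2061 (2006).

[10] Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models* (Springer, 2003).

[11] B. Laurent, J.-M. Loubes and C. Marteau, Non asymptotic minimax rates of testing in signal detection with heterogeneous variances, arXiv:0912.2423.

[12] C. Le Lan and L. Dinh, *Entropy* **23**, 1690 (2021).

[13] J. Cain, Gauge freedom and metric dependence in neural representation spaces, arXiv:2603.06774.

[14] J. Gil-Pelaez, *Biometrika* **38**, 481 (1951).

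[15] D. Guo, S. Shamai and S. Verdú, *IEEE Trans. Inf. Theory* **51**, 1261 (2005).

[16] Z. W. Birnbaum and O. M. Klose, *Ann. Math. Statist.* **28**, 933 (1957).
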